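\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the threshold for large highly connected monochromatic subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lo, Wu, and Xie proved that if $k\ge 16$ and $n>5k-2.5-\sqrt{8k-\frac{31}{4}}$, then every 2-edge-colored $K_n$ has a $k$-connected monochromatic subgraph on at least $n-2k+2$ vertices, and that this bound on $n$ is exact. We give a short self-contained proof. It rests on two vertex orders, one for each color, and a single count of the pairs that meet an initial segment of each. The proof also covers every even $k\ge4$.
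\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{Ramsey30} finds a monochromatic clique of prescribed order in every sufficiently large 2-edge-colored complete graph. If one asks only for a monochromatic $k$-connected subgraph, then linearly many vertices suffice, by a theorem of Mader \cite{Mader72}. Matula \cite{Mat83} showed that the number needed lies between $4k-3$ and about $4.92k$. Bollob\'as and Gy\'arf\'as \cite{BG08} asked for a subgraph that is also nearly spanning. They showed that $2k-2$ vertices may have to be left out, and expected this to be the worst case.

\begin{conj}[\cite{BG08}]\label{conj}
If $n\ge 4k-3$, then in every 2-edge-coloring of $K_n$ some monochromatic $k$-connected subgraph misses at most $2k-2$ vertices.
\end{conj}

They proved this for $k\le2$. Liu, Morris, and Prince \cite{LMP09} settled the cases $k=3$ and $n\ge13k-15$, and Fujita and Magnant \cite{FM11} the case $n>6.5(k-1)$. An argument for the whole range was published by {\L}uczak \cite{Lu16}, but it has a gap (see \cite{LWX}). Lo, Wu, and Xie \cite{LWX} then disproved the conjecture and found the correct threshold,
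\[
N(k)=5k-2.5-\sqrt{8k-\tfrac{31}{4}}.
\]
Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{LWX}]\label{main}
\leavevmode
\begin{enumerate}
\item Let $k\ge16$ and $n>N(k)$. If two spanning subgraphs $G_R$, $G_B$ of $K_n$ together contain all its edges, then one of them has a $k$-connected subgraph on at least $n-2k+2$ vertices.
\item Let $k\ge2$ and $n=\lfloor N(k)\rfloor$. Then some 2-edge-coloring of $K_n$ has no monochromatic $k$-connected subgraph on at least $n-2k+2$ vertices.
\end{enumerate}
\end{theorem}

Part (2) is stated in \cite{LWX} for all positive $k$. The value $k=1$ has to be excluded, since then $n=2$ and $K_2$ is 1-connected.

We keep the framework of \cite{LWX}. The decomposition into blocks, the two types of vertices lying in blocks of both colors, the use of wasted edges, the two closing inequalities, and the extremal coloring all come from there, and we prove everything we use. The idea of counting pairs that meet both a red and a blue set of deleted vertices appears already in \cite{LMP09}.

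The simplification has three sources. First, we refine the two decompositions to linear orders that agree on every block. The count then holds for initial segments that stop in the middle of a block, so oversized configurations are excluded by a trivial estimate (Claims~\ref{cover} and~\ref{small}). Second, looking at the first block that gains more than it wastes replaces the multilinear optimization of \cite{LWX} (Claim~\ref{loss}). Third, every departure from the extremal structure is excluded by the same inequality \eqref{eq:budget}. This removes the successive quadratic estimates of \cite{LWX}, its second double count, and its maximality assumptions on the coloring.

Section~2 sets up the decompositions and the orders. Part (1) is proved in Sections~3 and~4, and part (2) in Section~5.

\section{Structures of colorings without large $k$-connected subgraphs}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the removal of any set of fewer than $k$ vertices. Adding a vertex with at least $k$ neighbors preserves this property. Throughout the paper we write
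\[
m=k-1,\qquad \lambda=5m+2-n .
\]
Thus $n>N(k)$ if and only if $\lambda+\frac12<\sqrt{8m+\frac14}$.

Until the end of Section~4, suppose that Theorem~\ref{main}(1) fails. Color the edges of $G_R$ red and all other edges blue, and let $V=V(K_n)$. No monochromatic $k$-connected subgraph has $n-2m$ or more vertices. Since $\lambda(\lambda+1)$ is even, the assumption $n>N(k)$ gives
\begin{equation}\label{eq:hyp}
\lambda(\lambda+1)\le 8m-2\qquad\text{if }\lambda\ge0 .
\end{equation}

\begin{obs}\label{num}
We have $2\lambda\le m+5$, and hence $n\ge4m+1$. If $\lambda\ge0$, then $\lambda(\lambda+3)<9m+3$.
\end{obs}

\begin{proof}
If $2\lambda\ge m+6$, then
\[
4\lambda(\lambda+1)\ge(m+6)(m+8)=32m+(m-3)(m-15)+3>32m,
\]
contrary to \eqref{eq:hyp}. Adding $2\lambda\le m+5$ to \eqref{eq:hyp} gives $\lambda(\lambda+3)\le9m+3$. Equality is impossible, because $\lambda(\lambda+3)$ is divisible by $9$ whenever it is divisible by $3$.
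\end{proof}

\begin{lemma}\label{decomp}
There is a sequence of triples $(A_i,C_i,D_i)$ with $\sum_i|A_i|\ge2m+1$ such that, for every $i$,
\begin{enumerate}
\item the sets $A_i,C_i,D_i$ partition $V\setminus(A_1\cup\dots\cup A_{i-1})$;
\item $1\le|A_i|\le m$ and $|C_i|=m$;
\item all edges between $A_i$ and $D_i$ are blue.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A_1,\dots,A_{i-1}$ have been chosen and have at most $2m$ vertices in total. At least $n-2m\ge m+2$ vertices remain, and the red graph on them is not $k$-connected. So it has a cut of size at most $m$, which we enlarge to a cut $C_i$ of size $m$. This gives nonempty sets $A_i,D_i$ satisfying (1) and (3), with $|A_i|\le|D_i|$.

If $|A_i|\ge k$, the blue graph on $A_i\cup D_i$ is $k$-connected. Each vertex of $A_h$ with $h<i$ has at least $2k-|C_h|>k$ blue neighbors in $A_i\cup D_i$. Hence the blue graph on $V\setminus C_i$ is $k$-connected, a contradiction. So (2) holds as well.
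\end{proof}

Fix such a sequence, and call the sets $A_i$ the \emph{red blocks}. Exchanging the colors gives triples $(U_s,X_s,Y_s)$, where all edges between the \emph{blue block} $U_s$ and $Y_s$ are red. For $v\in A_i$ we write $A(v),C(v),D(v)$ for $A_i,C_i,D_i$. For $v\in U_s$ we define $U(v),X(v),Y(v)$ likewise. An edge between $U_s\cap D_i$ and $A_i\cap Y_s$ would have both colors, so for all $i$ and $s$,
\begin{equation}\label{eq:dich}
U_s\cap D_i=\emptyset\qquad\text{or}\qquad A_i\cap Y_s=\emptyset .
\end{equation}

\begin{definition}
For a vertex, let $i$ and $s$ be the indices of its red and blue blocks, with the value $\infty$ if there is no such block. Let $h$ be its position in a fixed enumeration of $V$. The \emph{red order} on $V$ is the lexicographic order of the triples $(i,s,h)$, and the \emph{blue order} is that of the triples $(s,i,h)$.
\end{definition}

The point of this definition is that \emph{the two orders agree on every block of either color.}

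Let $A\subseteq\bigcup_iA_i$ be an initial segment of the red order, and let $U\subseteq\bigcup_sU_s$ be an initial segment of the blue order. Choose them with $|A|+|U|$ as large as possible subject to
\[
|A|,|U|\ge2m+1,\qquad |A|+|U|\le n+1 .
\]
Such segments exist because $n\ge4m+1$. Put
\[
W=V\setminus(A\cup U),\qquad q=|A\cap U|,\qquad \gamma=|A|+|U|-(4m+2),\qquad \mu=\lambda+\gamma .
\]
Then $\gamma\ge0$, $\mu\le m+1$, and $|W|=m-\mu+q$.

By \eqref{eq:dich}, we can split $A\cap U$ into disjoint sets $\Omega$ and $\Sigma$ such that
\begin{equation}\label{eq:types}
U(v)\cap D(v)=\emptyset\ \text{ for }v\in\Omega,\qquad A(v)\cap Y(v)=\emptyset\ \text{ for }v\in\Sigma .
\end{equation}
Let $\omega=|\Omega|$ and $\sigma=|\Sigma|$. For $v\in\Omega$, let $T(v)$ be the set of vertices after $v$ in its red block. For $v\in\Sigma$, let $T(v)$ be the set of vertices after $v$ in its blue block. The whole setup is symmetric in the two colors.

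\section{Proof of Theorem~\ref{main}(1)}

Form a multigraph $M$ on $V$ by joining each $v\in A$ to all of $C(v)$, each $v\in U$ to all of $X(v)$, and each $v\in A\cap U$ to all of $T(v)$. Call a pair of distinct vertices \emph{crossing} if it meets both $A$ and $U$.

\begin{claim}\label{cover}
Every crossing pair is joined in $M$.
\end{claim}

\begin{proof}
By symmetry, let the pair be a red edge $xy$, with $x$ before $y$ in the red order. Since $A$ is an initial segment, $x\in A$. Since $xy$ is red, $y\in C(x)\cup A(x)$. If $y\in C(x)$ we are done, so let $y\in A(x)$. Then $x$ also precedes $y$ in the blue order, and so $x\in U$. If $x\in\Omega$, then $y\in T(x)$. If $x\in\Sigma$, then $y\notin Y(x)$ by \eqref{eq:types}, so $y\in T(x)\cup X(x)$.
\end{proof}

There are $|A||U|-\binom{q+1}{2}+q|W|$ crossing pairs, and $M$ has $m(|A|+|U|)+\sum_v|T(v)|$ edges. By Claim~\ref{cover}, the second number exceeds the first by some $e\ge0$. Also
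\[
|A||U|-m(|A|+|U|)=(|A|-m)(|U|-m)-m^2\ge 2m+1+\gamma(m+1).
\]
Substituting $|W|=m-\mu+q$, we obtain
\begin{equation}\label{eq:count}
2m+1+\gamma(m+1)+q(m-\mu)+\binom q2+e\ \le\sum_{v\in A\cap U}|T(v)| .
\end{equation}

\begin{claim}\label{small}
We have $q\le m$ and $\mu\le m$. Consequently $A=\bigcup_iA_i$ and $U=\bigcup_sU_s$.
\end{claim}

\begin{proof}
Since $|T(v)|\le m-1$, inequality \eqref{eq:count} gives
\[
2m+1+\gamma(m+1)\le\sum_{r=1}^{q}(\mu-r).
\]
Recall that $\mu\le m+1$. If $q\ge m+1$ or $\mu=m+1$, the right side is therefore at most
\[
\sum_{r=1}^{m+1}(\mu-r)=(m+1)\Bigl(\gamma+\lambda-\frac{m+2}{2}\Bigr)\le(m+1)\Bigl(\gamma+\frac32\Bigr),
\]
by Observation~\ref{num}. This is impossible for $m\ge2$. Finally, $\mu\le m$ means that $|A|+|U|\le n$, so the last assertion follows from the maximality of $|A|+|U|$.
\end{proof}

We next account for edges of $M$ that are wasted. Put $b_i=|A_i\setminus U|$ and $c_i=|C_i\setminus U|$. The $b_ic_i$ edges from $A_i\setminus U$ to $C_i\setminus U$ miss $U$, so they join no crossing pair. Define the \emph{red loss} by
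\[
L_R=\sum_{r=1}^{\omega}(m-r)-\sum_{v\in\Omega}|T(v)|+\sum_i b_ic_i .
\]
It compares the actual situation with the one in which $\Omega$ forms the beginning of one block of size $m$ and nothing is wasted. The \emph{blue loss} $L_B$ is defined symmetrically.

\begin{claim}\label{loss}
We have $L_R\ge0$. If $\omega\ge1$ and $L_R<m-\max\{q,\mu\}$, then for some $j$,
\[
\Omega\subseteq A_j,\qquad C_j\subseteq U,\qquad L_R\ge\omega(m-|A_j|).
\]
The symmetric statements hold for $L_B$.
\end{claim}

\begin{proof}
Let $\omega_i=|A_i\cap\Omega|$. For $v\in A_i\cap\Omega$ we have $|T(v)\setminus U|\le b_i$, so
\begin{equation}\label{eq:LR}
L_R\ge\sum_{r=1}^{\omega}(m-r)-\sum_{v\in\Omega}|T(v)\cap U|-\sum_i b_i(\omega_i-c_i).
\end{equation}
List $\Omega$ as $v_1,\dots,v_\omega$ in any way that is increasing within each red block. Then $T(v_r)\cap U$ is a subset of $A\cap U$ avoiding $v_1,\dots,v_r$, so it has at most $q-r$ elements. If $\omega_i\le c_i$ for all $i$, then \eqref{eq:LR} gives $L_R\ge\omega(m-q)$. In this case $L_R\ge0$ and the second assertion is vacuous.

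Otherwise, let $j$ be the first index with $\omega_j>c_j$. Begin the list with $A_j\cap\Omega$, and put $f=|A_j\cap U|$. Then $b_j\le m-f$, and $|T(v_r)\cap U|\le f-r$ for $r\le\omega_j$. All edges from $v_1$ to $D_j$ are blue, so $D_j\setminus U\subseteq X(v_1)$. Hence
\[
\sum_{i>j}b_i=|(C_j\cup D_j)\setminus U|-|W|\le c_j+m-|W|=c_j+\mu-q .
\]
The blocks before $A_j$ contribute nothing positive to the last sum in \eqref{eq:LR}, so that sum is at most $(m-f)(\omega_j-c_j)+(\omega-\omega_j)(c_j+\mu-q)$. The difference of the first two sums is at least $\omega_j(m-f)+(\omega-\omega_j)(m-q)$. Therefore
\[
L_R\ge(\omega-\omega_j)(m-\mu)+c_j\bigl(m-f-(\omega-\omega_j)\bigr)\ge(\omega-\omega_j)(m-\mu)+c_j(m-q),
\]
where we used that $A_j\cap U$ and $\Omega\setminus A_j$ are disjoint subsets of $A\cap U$.

Thus $L_R\ge0$ by Claim~\ref{small}, and $L_R<m-\max\{q,\mu\}$ forces $\omega_j=\omega$ and $c_j=0$. In that case $|T(v_r)|\le|A_j|-r$ for all $r$, so $L_R\ge\omega(m-|A_j|)$ by the definition of $L_R$.
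\end{proof}

Let $d$ be the number of crossing pairs joined at least twice in $M$. The wasted edges counted in $L_R$ miss $U$, while those counted in $L_B$ meet $U$ and miss $A$. So $e$ is at least $d$ plus the numbers of wasted edges of these two kinds. Put $\tau=\lambda-q$. Since $\binom q2+\binom{\omega+1}2+\binom{\sigma+1}2=q^2-\sigma\omega$, inequality \eqref{eq:count} yields
\begin{equation}\label{eq:key}
L:=\gamma(m+1-q)+L_R+L_B+d\ \le\ q\tau+\sigma\omega-(2m+1).
\end{equation}
All four terms of $L$ are nonnegative.

\begin{claim}\label{budget}
We have $\lambda\ge1$, $L<\sigma\omega$, and
\begin{equation}\label{eq:budget}
L<m-\max\{q,\lambda\}.
\end{equation}
\end{claim}

\begin{proof}
As $\sigma\omega\le q^2/4$, inequality \eqref{eq:key} gives $L+2m+1\le q\lambda-\frac34q^2$. In particular $\lambda\ge1$. By \eqref{eq:hyp} we have $q\tau\le\lambda^2/4<2m$, so \eqref{eq:key} gives $L<\sigma\omega$. Next, $qa-\frac34q^2\le a^2/3$ for every real $a$. Taking $a=\lambda+1$ and $a=\lambda$, and using Observation~\ref{num}, we get
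\[
L+2m+1+\max\{q,\lambda\}\le\max\Bigl\{\frac{(\lambda+1)^2}{3},\ \frac{\lambda^2}{3}+\lambda\Bigr\}=\frac{\lambda(\lambda+3)}{3}<3m+1.\qedhere
\]
\end{proof}

Claim~\ref{budget} shows that $\sigma,\omega\ge1$, $\lambda<m$, and $\gamma=0$. Thus $\mu=\lambda$, $|A|=|U|=2m+1$, and $|W|=m-\tau$. By Claim~\ref{loss}, there are $j$ and $t$ with
\[
\Omega\subseteq A_j,\quad C_j\subseteq U,\quad L_R\ge\omega(m-|A_j|),
\qquad
\Sigma\subseteq U_t,\quad X_t\subseteq A,\quad L_B\ge\sigma(m-|U_t|).
\]
In particular $W\subseteq D_j\cap Y_t$. It remains to rule out this configuration.

\section{The case of two blocks}

By \eqref{eq:dich} and the symmetry of the colors, we may assume that $U_t\cap D_j=\emptyset$.

\begin{claim}\label{shape}
We have $|A_j|=m+1-\sigma$ and $\Sigma\subseteq C_j$.
\end{claim}

\begin{proof}
Suppose that $y\in A_j\cap X_t$. Since $U_t\setminus A\subseteq C_j$, every vertex of $U_t\setminus A$ is joined to $y$ twice in $M$. Then $L\ge L_B+d\ge(m-|U_t|)+(|U_t|-q)$, contrary to \eqref{eq:budget}. Hence $A_j\cap X_t=\emptyset$, and so $A_j\setminus U\subseteq Y_t$. The set $A_j\setminus U$ is nonempty, because $m-|A_j|\le L<m-q$. By \eqref{eq:types}, it follows that $A_j\cap\Sigma=\emptyset$.

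Thus $A_j$, $\Sigma$, and $X_t$ are disjoint subsets of $A$, which gives $|A_j|\le m+1-\sigma$. Equality holds, because $\omega(m-|A_j|)\le L<\sigma\omega$.

Let $v\in\Sigma$. The set $W\cup(A_j\setminus U)$ lies in $Y_t$, so it consists of red neighbors of $v$. Its size is $(m-\tau)+(m+1-q)=2m+1-\lambda>m$. If the red block of $v$ came before $A_j$, this set would lie in $C(v)$, which is too small. Since also $v\notin A_j\cup D_j$, we have $v\in C_j$.
\end{proof}

Now $L\ge L_R\ge\omega(\sigma-1)$, so \eqref{eq:key} gives
\begin{equation}\label{eq:first}
2m+1\le q\tau+\omega .
\end{equation}

\begin{claim}\label{second}
We have $m+1\le(\sigma+1)\tau+\omega$.
\end{claim}

\begin{proof}
Let $Z=U\setminus(\Omega\cup C_j)$, so that $|Z|=m+1-\omega$. As $\Sigma\subseteq C_j$, the set $Z$ misses $A$. Hence $Z\subseteq D_j$, and $Z$ misses $U_t\cup X_t$. Let $z$ be the first vertex of $A_j$; it lies in $A_j\cap U=\Omega$. Each of the $\sigma+1$ sets $X(z)$ and $C(v)$, $v\in\Sigma$, contains $W$, because $W\subseteq D_j\cap Y_t$. So each contains at most $\tau$ vertices of $Z$, and it suffices to show that these sets cover $Z$.

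Let $u\in Z\setminus X(z)$. All edges from $u$ to $A_j$ are blue, so $u\notin Y(z)$. Also $u\notin U(z)$ by \eqref{eq:types}. Hence the blue block of $u$ comes before that of $z$, and so $A_j\subseteq X(u)$. Since $|A_j\cup\Sigma|=m+1$, some $v\in\Sigma$ is not in $X(u)$. The vertices $u$ and $v$ lie in different blue blocks, and $u\notin X(v)=X_t$. So $uv$ is red, whichever block comes first. As $u\notin A$, we get $u\in C(v)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}(1)]
Recall that $q=\sigma+\omega$ and $\lambda=q+\tau$. If $\omega\le\sigma+2$, then $\omega\le q/2+1$, and \eqref{eq:first} gives
\[
8m\le4q\bigl(\tau+\tfrac12\bigr)\le\bigl(\lambda+\tfrac12\bigr)^2,
\]
contrary to \eqref{eq:hyp}. If $\omega\ge\sigma+3$, then $2(\sigma+1)\le q-1$. Claim~\ref{second} gives $\tau\ge1$, since $\omega\le m$, and then
\[
2m+2\le2(\sigma+1)(\tau-1)+2(q+1)\le(q-1)(\tau+1)+4\le\frac{\lambda^2}{4}+4 .
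\]
Together with \eqref{eq:hyp}, this says $\lambda^2+\lambda+2\le8m\le\lambda^2+8$. So $\lambda\le6$ and $m\le5$. But $m>\lambda=\sigma+\omega+\tau\ge6$, a contradiction.
\end{proof}

\section{The counterexample}

We now prove Theorem~\ref{main}(2). Here $n=\lfloor N(k)\rfloor$, so $\lambda=5m+2-n$ is the least positive integer with $\lambda(\lambda+1)\ge8m$.

If $1\le m\le4$, then $n=4m$, and we use the coloring of \cite{BG08,Mat83}. Take four classes $V_1,\dots,V_4$ of size $m$. Color an edge red if it joins consecutive classes or lies inside $V_1$ or $V_4$, and blue otherwise. The two color graphs are isomorphic. Since $V_2$ and $V_3$ are cuts of the red graph, a red $k$-connected subgraph would lie in two consecutive classes, and it would meet both. But then it has a vertex in $V_2$ or $V_3$, and that vertex has degree at most $m$. So there is no monochromatic $k$-connected subgraph at all.

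For $m\ge5$ we use the construction of \cite{LWX}, described by means of a single map $\varphi$. We have $6\le\lambda\le m+1$, since $30<8m\le(m+1)(m+2)$. In particular $n\ge4m+1$. Write $\lambda=4x+\varepsilon$ with $\varepsilon\in\{-2,-1,0,1\}$, so that $x\ge2$, and put
\[
\sigma=x-1,\qquad\omega=x+1,\qquad\tau=2x+\varepsilon\ge x .
\]
Then $\sigma+\omega+\tau=\lambda$, and $8m\le\lambda(\lambda+1)=8x\tau+4x+\varepsilon(\varepsilon+1)$. As $\varepsilon(\varepsilon+1)\le2$, dividing by $4$ and rounding down gives
\begin{equation}\label{eq:param}
2m\le2x\tau+x .
\end{equation}

Partition the $n$ vertices into sets $P,F,H,Z,W$ with
\[
|P|=|H|=m,\qquad|F|=m+1-\sigma,\qquad|Z|=m+1-\omega,\qquad|W|=m-\tau .
\]
Choose $\Omega\subseteq F$ of size $\omega$, $\Sigma\subseteq H$ of size $\sigma$, and $z\in\Omega$. All of this is possible because $\lambda\le m+1$.

There is a map $\varphi\colon P\cup Z\to\Omega\cup\Sigma$ with $\varphi(P)\subseteq\Omega$ and $\varphi(Z)\subseteq\Sigma\cup\{z\}$ that takes each value at most $\tau$ times. Indeed, within this limit, send as much of $P$ as possible to $\Omega\setminus\{z\}$, and as much of $Z$ as possible to $\Sigma$. By \eqref{eq:param}, at most $x/2$ vertices of $P$ and at most $\tau-x/2$ vertices of $Z$ are left. Send them to $z$. Let $Z'=\varphi^{-1}(\Sigma)$.

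Color red the edges inside $F$, the edges inside $Z$, and the edges between the two sets in each of the pairs
\[
(P,Z),\quad(P,\Omega),\quad(F,H),\quad(H,W),\quad(Z,W),\quad(Z,H\setminus\Sigma).
\]
Color all other edges blue. Finally, switch the color of the edge $v\varphi(v)$ for every $v\in P\cup Z'$.

For each color, start from $K_n$ and delete sets in the order shown below. The last column lists the neighbors of the deleted set, in that color, among the vertices that remain.
\[
\begin{array}{l|l|l}
\text{color}&\text{deleted set}&\text{remaining neighbors}\\ \hline
\text{red}&\{v\}\text{ for each }v\in P&(Z\cup\Omega)\setminus\{\varphi(v)\}\\
&F&H\\
&\{v\}\text{ for each }v\in\Sigma&W\cup\varphi^{-1}(v)\\ \hline
\text{blue}&\{v\}\text{ for each }v\in Z'&(F\cup\Sigma)\setminus\{\varphi(v)\}\\
&\{z\}&W\cup\varphi^{-1}(z)\\
&\{v\}\text{ for each }v\in Z\setminus Z'&(F\cup\Sigma)\setminus\{z\}\\
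&H&P\\
&\{v\}\text{ for each }v\in\Omega\setminus\{z\}&W\cup\varphi^{-1}(v)
\end{array}
\]
Each deleted set and each set of neighbors has at most $m$ vertices, and in each color $2m+1$ vertices are deleted in total.

Suppose that $G$ is a monochromatic $k$-connected subgraph on at least $n-2m$ vertices. Then $G$ meets a deleted set of its color. Let $S$ be the first such set, and let $S'$ be its set of remaining neighbors. Since $|V(G)|\ge2m+1>|S\cup S'|$, the graph $G$ has a vertex outside $S\cup S'$. So $S'\cap V(G)$ is a cut of $G$ of size at most $m$. This contradiction proves Theorem~\ref{main}(2). \qed

\section{Conclusion}

The assumption $k\ge16$ was used only to obtain $m\ge2$ and $2\lambda\le m+5$. The proof of Observation~\ref{num} gives the latter inequality for $m=2$ as well. It also holds for every odd $m$, since otherwise $2\lambda\ge m+7$ and
\[
4\lambda(\lambda+1)\ge(m+7)(m+9)=32m+(m-7)(m-9)\ge32m .
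\]
Hence Theorem~\ref{main}(1) is also true for $k=3$ and for every even $k\ge4$. This confirms the expectation in \cite{LWX} that the condition on $k$ can be weakened. As $N(4)<13$, it shows in particular that Conjecture~\ref{conj} holds for $k=4$.

For even $m$ we always have $2\lambda\le m+6$, because $(m+8)(m+10)>32m$. The cases $k\le2$ are covered by \cite{BG08}. So, to remove the condition on $k$ altogether, it would remain to treat the six pairs $(k,n)$ with $k\in\{5,7,9,11,13,15\}$ and $n=(9k-11)/2$. We do not settle these here.

\end{document}
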